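# Towards Representation Learning in Markov Games without the Curse of Multiagents

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies finite-horizon general-sum Markov games with $m$ players, at most $A$ actions per player, and rich observations whose representation must be learned from a class $\Phi$. In the two standard models, low-rank games and block games, known sample complexities grow with the number $A^m$ of joint actions. We remove this exponential dependence in both. In the low-rank setting with $d$-dimensional features, a model-free algorithm finds an $\epsilon$-Nash equilibrium in $\tilde O(m^2AH^6d^3(d+\log|\Phi|)/\epsilon^2)$ episodes. In the block setting with $S$ latent states, we assume nothing about how the actions interact and find an $\epsilon$-coarse correlated equilibrium in $\tilde O(mAH^6S^8\log|\Phi|/\epsilon^2)$ episodes. A similar bound holds for correlated equilibria. Both algorithms extend the alternate optimism of zero-sum games to many players. We also show that the curse returns when latent states are replaced by linear features of the observation, even if the features are known.

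## 1 Introduction

In a Markov game, several agents act on a shared state, and the reward of each depends on the actions of all. With $m$ players and $A$ actions each, there are $A^m$ joint actions. An algorithm that estimates the effect of every one of them needs exponentially many samples, which is known as the *curse of multiagents*. In tabular games the curse has been overcome for correlated and coarse correlated equilibria [JLWY21, SMB22, MB23].

Applications are rarely tabular. Agents receive rich observations and have to learn which features of them matter. The standard models of this problem are block MDPs [DKJ+19] and low-rank MDPs [AKKS20]. Ni et al. [NSZ+23] extended them to general-sum games. Their bounds are polynomial in $A^m$, and they avoid this only by assuming factored transitions. Algorithms that do avoid the curse in large state spaces either take linear features as given or rule out only the deviations in a prescribed policy class [CZD23, WLBJ23]. This leaves the following question open:

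*Can equilibria be learned with sample complexity polynomial in the number of players when the representation is unknown?*

We show that they can, in both models. The learner controls all players during training, has no simulator, and outputs a Markov policy that is stable against arbitrary unilateral deviations.

Our starting point is the *alternate optimism* of Huang, Lee, Wang and Yang [HLWY21] for two-player zero-sum games. They first fix the policy of one player. Given that policy, they choose from a confidence set the hypothesis most favorable to the opponent, and play the two against each other. Either the policy is certified, or the resulting trajectories expose an error, and a dimension argument limits how often the latter happens. This scheme only ever explores deviations of *one* player from a fixed policy, which is what makes it useful with many players.

Our contributions are as follows.

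- We give a many-player form of alternate optimism. It reduces equilibrium learning to $\tilde O(H^2d)$ one-step problems, where $d$ is the rank of the observation distributions.
- In the low-rank setting, we learn an $\epsilon$-Nash equilibrium in $\tilde O(m^2AH^6d^3(d+\log|\Phi|)/\epsilon^2)$ episodes. This follows from a result for general value function classes that needs no Bellman completeness.
- In the block setting, we learn an $\epsilon$-coarse correlated equilibrium in $\tilde O(mAH^6S^8\log|\Phi|/\epsilon^2)$ episodes and an $\epsilon$-correlated equilibrium in $\tilde O(mAH^6S^8(A+\log|\Phi|)/\epsilon^2)$ episodes. The latent game may have exponentially many parameters.
- We show that $2^{\Omega(m)}$ episodes are needed if payoffs are linear in known features of the observation and depend arbitrarily on the joint action.

### 1.1 Related works

The closest works are [NSZ+23], which studies the same two models, and [CZD23, WLBJ23], which break the curse under other forms of function approximation. To our knowledge, no bound polynomial in $m$ was known for either model without further structure. Appendix A gives a fuller discussion and the sources of the tools we use.

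### 1.2 Technical challenges

The first difficulty is exploration. A single unknown joint action may be the only way to reach some state, so no efficient algorithm can cover all policies. It suffices to cover the unilateral deviations from the current candidate. But the candidate changes between rounds, and data on its old actions says little about its new ones. We therefore keep only the exploiters themselves, and use them to reach observations on which the next candidate is trained. The distributions of these observations lie in a $d$-dimensional space, however many joint actions there are.

The second difficulty arises in block games. The payoff of one player, averaged over the others, depends on the observation through the decoder that the others use. It is then no longer a function of the true latent state. Moreover, a wrong decoder may merge two latent states that agree on everything tried so far and differ on the next candidate equilibrium. We do not try to identify the true decoder. We show instead that each failed candidate doubles the known separation between some pair of latent states, which can happen only $\tilde O(S^2)$ times.

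## 2 Preliminaries

A game has $m$ players, a countable observation space $\mathcal X$, horizon $H$, and finite action sets $\mathcal A_i$. Let $\mathcal A=\prod_i\mathcal A_i$ and $A=\max_i|\mathcal A_i|\ge 2$. An episode starts from a random $x_1$ with a fixed distribution. At step $h$ the players take a joint action $\mathbf a_h$. The learner then sees rewards $r_{i,h}\in[0,1/H]$ and the next observation $x_{h+1}$, whose joint law depends only on $(h,x_h,\mathbf a_h)$. For rewards in $[0,1]$, replace $\epsilon$ by $\epsilon/H$ throughout.

A policy $\pi$ consists of maps $\pi_h:\mathcal X\to\Delta(\mathcal A)$. It is a *product* policy if every $\pi_h(x)$ is a product distribution. Its value functions for player $i$ are $V^\pi_{i,h}$ and $Q^\pi_{i,h}$. For $p\in\Delta(\mathcal A)$ we write $g(x,p)=\mathbb E_{\mathbf a\sim p}\,g(x,\mathbf a)$.

For $\sigma:\mathcal A_i\to\mathcal A_i$, let $\sigma\diamond p$ be the law of $(\sigma(a_i),\mathbf a_{-i})$ when $\mathbf a\sim p$. Each player has a set $\Sigma_i$ of such maps that contains the identity. The best-response values are given by $V^{\pi,\dagger}_{i,H+1}=0$ and

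$$Q^{\pi,\dagger}_{i,h}(x,\mathbf a)=\mathbb E\big[r_{i,h}+V^{\pi,\dagger}_{i,h+1}(x_{h+1})\mid x,\mathbf a\big],\qquad V^{\pi,\dagger}_{i,h}(x)=\max_{\sigma\in\Sigma_i}Q^{\pi,\dagger}_{i,h}(x,\sigma\diamond\pi_h(x)).$$

By dynamic programming, they also bound all history-dependent deviations. Define

$$\mathrm{Gap}(\pi)=\max_i\ \mathbb E\big[V^{\pi,\dagger}_{i,1}(x_1)-V^\pi_{i,1}(x_1)\big].$$

Suppose $\mathrm{Gap}(\pi)\le\epsilon$.

- If each $\Sigma_i$ consists of the identity and the constant maps, $\pi$ is an $\epsilon$-*coarse correlated equilibrium* (CCE).
- If each $\Sigma_i$ contains all maps, $\pi$ is an $\epsilon$-*correlated equilibrium* (CE).
- An $\epsilon$-CCE that is a product policy is an $\epsilon$-*Nash equilibrium* (NE).

We also use the one-step gap

$$\mathrm{gap}^\pi_{i,h}(x)=\max_{\sigma\in\Sigma_i}Q^\pi_{i,h}(x,\sigma\diamond\pi_h(x))-V^\pi_{i,h}(x)\in[0,1].$$

All our data on deviations comes from one procedure. An *experiment for player $i$ with $p$* at step $h$ draws $\mathbf a\sim p(x_h)$, draws $a'$ uniformly from $\mathcal A_i$, and plays $(a',\mathbf a_{-i})$. Its *return* for player $j$ is $\sum_{h'\ge h}r_{j,h'}\in[0,1]$.

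**Notations.** We write $[n]=\{1,\dots,n\}$ and $|\Sigma|=\max_i|\Sigma_i|$. Expectation under a policy $\rho$ is $\mathbb E_\rho$. We take $\epsilon,\delta\in(0,1)$ and assume that all finite classes have at least two elements. The notation $\tilde O$ hides factors polylogarithmic in $m,A,H,d,S,1/\epsilon$ and $1/\delta$.

## 3 Alternate optimism with many players

### 3.1 Function approximation

The general algorithm needs one structural assumption and two components.

**Assumption 3.1 (Occupancy rank).** For every step $h$, policy $\rho$ and bounded $g:\mathcal X\to\mathbb R$, we have
$$\mathbb E_\rho\, g(x_h)=\langle z_h(\rho),w_h(g)\rangle$$
for vectors in $\mathbb R^d$ with $\|z_h(\rho)\|_2\le1$ and $\|w_h(g)\|_2\le\sqrt d\,\|g\|_\infty$. The maps $z_h$ and $w_h$ are unknown.

**Definition 3.2 (Stage solver).** A stage solver is given an accuracy $\eta$, a policy $\pi_{h+1:H}$, and a way to reach step $h$ with $x_h\sim\mathcal D$. It uses at most $N_{\rm st}(\eta)$ episodes and returns $\pi_h$ such that
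$$\mathbb E\Big[\max_i\ \mathbb E_{x\sim\mathcal D}\,\mathrm{gap}^\pi_{i,h}(x)\Big]\le\eta .$$
The outer expectation is over the run of the solver.

An *exploiter* for player $i$ is a sequence $f=(v_h,\sigma_h)_{h\in[H]}$ of predicted values $v_h:\mathcal X\to[0,1]$ and deviations $\sigma_h:\mathcal X\to\Sigma_i$. We set $v_{H+1}=0$. Against $\pi$, it induces the policy $(f\diamond\pi)_h(x)=\sigma_h(x)\diamond\pi_h(x)$ and has Bellman residual

$$b^f_h(x)=v_h(x)-\mathbb E_{f\diamond\pi}\big[r_{i,h}+v_{h+1}(x_{h+1})\mid x_h=x\big].$$

**Definition 3.3 (Exploiter class).** For an accuracy $\eta$ and a policy $\pi$ built by the stage solver, an exploiter class is a known set $\mathcal G_i(\pi)$ with at most $N_{\rm ex}(\eta)$ choices of $(v_h,\sigma_h)$ at each step. It must contain some $f^\star$ with $\|v^\star_1-V^{\pi,\dagger}_{i,1}\|_\infty\le\eta$ and $\|b_h^{f^\star}\|_\infty\le\eta$ for all $h$.

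### 3.2 Alternate Optimistic Equilibrium Search

Each round of Alternate Optimistic Equilibrium Search (AOES) has two moves. The first builds a candidate that is nearly in equilibrium on the observations reached by earlier exploiters. The second forms a confidence set of exploiters against this candidate and picks the most optimistic one. As in [HLWY21], optimism is required only at the initial step.

> **Algorithm 1: Alternate Optimistic Equilibrium Search (AOES)**
>
> **Input:** stage solver, exploiter classes of accuracy $\eta_2$, parameters $K,n,\eta_1,\eta_2$. Let $\rho^0$ be the uniform policy.
>
> For $k=1,\dots,K$:
>
> 1. For $h=H,\dots,1$, obtain $\pi^k_h$ from the stage solver with accuracy $\eta_1$ and continuation $\pi^k_{h+1:H}$. Its distribution $\mathcal D^k_h$ is that of $x_h$ under a uniformly random one of $\rho^0,\dots,\rho^{k-1}$.
> 2. For each $i\in[m]$, $h\in[H]$ and $j<k$, run $n$ episodes that follow $\rho^j$ to step $h$ and then make an experiment for player $i$ with $\pi^k_h$. For $f\in\mathcal G_i(\pi^k)$, let $\hat{\mathcal E}^j_h(f)$ be the sample mean of
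> $$|\mathcal A_i|\,\mathbf 1\{a'=\sigma_h(x_h)(a_i)\}\,\big(v_h(x_h)-r_{i,h}-v_{h+1}(x_{h+1})\big).$$
> 3. Set $\mathcal V^k_i=\{f\in\mathcal G_i(\pi^k):|\hat{\mathcal E}^j_h(f)|\le2\eta_2\text{ for all }h\text{ and }j<k\}$.
> 4. Run $\pi^k$ for $n$ episodes. Let $\hat U_i(f)$ be the sample mean of $v_1(x_1)-\sum_hr_{i,h}$.
> 5. Choose $i_k$ and $f^k\in\mathcal V^k_{i_k}$ to maximize $\hat U_i(f)$. If the maximum is at most $\epsilon/2$, output $\pi^k$. Otherwise set $\rho^k=f^k\diamond\pi^k$.

### 3.3 Theoretical results

**Theorem 3.4 (Informal statement of Theorem B.1).** Under Assumption 3.1, with probability at least $1-\delta$, AOES outputs a policy with $\mathrm{Gap}\le\epsilon$. It makes $\tilde O(H^2d)$ calls to the stage solver, at accuracy $\epsilon/\tilde O(H^2d)$, and uses $\tilde O(mAH^6d^3\log N_{\rm ex}/\epsilon^2)$ further episodes.

The next two sections supply the components.

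## 4 Low-rank setting

### 4.1 Function approximation

In a *low-rank game*, the transitions and mean rewards have the form

$$P_h(x'\mid x,\mathbf a)=\langle\phi^\star_h(x,\mathbf a),\mu_h(x')\rangle,\qquad \mathbb E[r_{i,h}\mid x,\mathbf a]=r^0_{i,h}(x,\mathbf a)+\langle\phi^\star_h(x,\mathbf a),\theta_{i,h}\rangle .$$

The learner knows $r^0$ and a finite class $\Phi$ that contains every $\phi^\star_h$. It knows nothing about $\mu$ or $\theta$. Features take values in the unit ball of $\mathbb R^d$. As usual, $\|\theta_{i,h}\|_2\le\sqrt d$ and $\|\sum_{x'}g(x')\mu_h(x')\|_2\le\sqrt d\,\|g\|_\infty$.

We work under a more general condition. Let $\mathcal F$ be a class of functions $\mathcal X\times\mathcal A\to[0,1]$, and let $\mathcal F_\alpha$ be a smallest $\alpha$-cover of it in the sup norm by $[0,1]$-valued functions. In this section $\Sigma_i$ consists of the identity and the constant maps.

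**Assumption 4.1 (Realizability).** For every product policy $\pi$ and all $i,h$, both $Q^\pi_{i,h}$ and $Q^{\pi,\dagger}_{i,h}$ belong to $\mathcal F$.

### 4.2 Unilateral Regression

The stage solver predicts the payoffs at each observation and plays an equilibrium of the predicted game. It checks the prediction only against unilateral deviations.

> **Algorithm 2: Unilateral Regression**
>
> **Input:** $\eta$, $\mathcal D$, $\pi_{h+1:H}$. Set $\alpha=\eta/(4m\sqrt A)$ and $T=\lceil32m^2A\ln|\mathcal F_\alpha|/\eta^2\rceil$.
>
> For $t=1,\dots,T$:
>
> 1. For each $i$, let $\hat Q^t_i$ be the average of $g\in\mathcal F_\alpha$ with weights proportional to $\exp\big(-\frac12\sum_{\tau<t}(g(x^\tau,\tilde{\mathbf a}^\tau)-y_i^\tau)^2\big)$.
> 2. For each $x$, let $p^t(x)$ be a Nash equilibrium of the one-shot game $(\hat Q^t_i(x,\cdot))_{i\in[m]}$.
> 3. Reach $x^t\sim\mathcal D$, make an experiment with $p^t$ for a uniformly random player, and continue with $\pi_{h+1:H}$. Record the joint action played, $\tilde{\mathbf a}^t$, and all returns $y^t_i$.
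>
> Output $\pi_h=p^t$ for a uniformly random $t\in[T]$.

### 4.3 Theoretical results

**Theorem 4.2 (Informal statement of Theorem C.1).** Under Assumptions 3.1 and 4.1, AOES with Unilateral Regression finds an $\epsilon$-NE in
$$\tilde O\big(m^2AH^6d^3\log|\mathcal F_\alpha|/\epsilon^2\big)$$
episodes, where $1/\alpha$ is polynomial in the parameters. In a low-rank game this is $\tilde O(m^2AH^6d^3(d+\log|\Phi|)/\epsilon^2)$.

## 5 Block setting

### 5.1 Function approximation

In a *block game* there are decoders $\phi^\star_h:\mathcal X\to[S]$ in a known finite class $\Phi$. Mean rewards depend on $x$ only through $\phi^\star_h(x)$, and

$$P_h(x'\mid x,\mathbf a)=T_h\big(\phi^\star_{h+1}(x')\mid\phi^\star_h(x),\mathbf a\big)\;o_{h+1}\big(x'\mid\phi^\star_{h+1}(x')\big).$$

Here $o_{h+1}(\cdot\mid s)$ is a distribution on the observations that decode to $s$. The latent transitions $T_h$, the rewards and the emissions $o_h$ are arbitrary and unknown.

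Block games have low rank, but Theorem 4.2 does not help. A class that realizes all latent games has log-covering number at least of order $A^m$. In fact, Nash equilibria need exponentially many samples already when $S=H=1$ [Rub16], so we seek a CCE or CE.

Fix a step $h$ and a continuation $\pi_{h+1:H}$, and write $\phi^\star=\phi^\star_h$. Then $Q^\pi_{i,h}(x,\mathbf a)=u_i(\phi^\star(x),\mathbf a)$ for some function $u_i$. A *probe* is a triple $q=(p,i,\sigma)$ with $p\in\Delta(\mathcal A)$ and $\sigma\in\Sigma_i$. Its *gain* at latent state $s$ is

$$G_q(s)=u_i(s,\sigma\diamond p)-u_i(s,p)\in[-1,1].$$

An experiment for player $i$ with $p$, whose return for that player is $y$, gives the estimate

$$Z_q=|\mathcal A_i|\,y\,\big(\mathbf 1\{a'=\sigma(a_i)\}-\mathbf 1\{a'=a_i\}\big).$$

It satisfies

$$\mathbb E[Z_q\mid x]=G_q(\phi^\star(x)),\qquad |Z_q|\le A,\qquad\mathbb E[Z_q^2\mid x]\le2A.\tag{1}$$

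### 5.2 Decoder Refinement

The stage solver keeps a set $\mathcal Q$ of probes. It fits a decoder that explains their gains, and solves the averaged game in each cell of that decoder. It then tries each cell's solution on *all* observations, which creates new probes. A second decoder $\psi$ acts as an exploiter, both in the fit and in the stopping test.

Write $C^{\phi,\psi}_{c,c'}=\{x:\phi(x)=c,\ \psi(x)=c'\}$. Let $\hat{\mathbb E}_q$ be the sample mean over the experiments collected for $q$. A maximum over no probes is zero.

> **Algorithm 3: Decoder Refinement**
>
> **Input:** $\eta$, $\mathcal D$, $\pi_{h+1:H}$. Set $\mathcal Q=\emptyset$, $\gamma=\eta/13$, $J=\lceil S^2\log_2(3/\gamma)\rceil+1$, $L=\ln(8JmS^3|\Sigma||\Phi|^2/\gamma)$ and $n'=\lceil64S^2AL/\gamma^2\rceil$.
>
> For $\ell=1,\dots,J$:
>
> 1. Choose $\hat\phi\in\Phi$ and functions $\hat g_q:[S]\to[-1,1]$, $q\in\mathcal Q$, that minimize
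> $$\max_{\psi\in\Phi}\ \sum_{c,c'}\ \max_{q\in\mathcal Q}\ \Big|\hat{\mathbb E}_q\big[\mathbf 1\{x\in C^{\hat\phi,\psi}_{c,c'}\}\,(Z_q-\hat g_q(c))\big]\Big|.$$
> 2. Run the procedure of Lemma D.2 with decoder $\hat\phi$ and failure probability $\gamma/(2J)$. It returns $p_1,\dots,p_S\in\Delta(\mathcal A)$.
> 3. For each $c\in[S]$ and $i\in[m]$, make $n'$ experiments for player $i$ with $p_c$, drawing $x\sim\mathcal D$ and using $p_c$ whatever $x$ is. Add the probes $(p_c,i,\sigma)$, $\sigma\in\Sigma_i$, to $\mathcal Q$.
> 4. Stop if $\hat\Gamma\le11\gamma$, where, writing $q=(p_c,i,\sigma)$,
> $$\hat\Gamma=\max_{i}\ \max_{\psi\in\Phi}\ \sum_{c,c'}\ \max_{\sigma\in\Sigma_i}\ \hat{\mathbb E}_{q}\big[\mathbf 1\{x\in C^{\hat\phi,\psi}_{c,c'}\}\,Z_{q}\big].$$
>
> Output $\pi_h(x)=p_{\hat\phi(x)}$ from the last iteration.

### 5.3 Theoretical results

**Theorem 5.1 (Informal statement of Theorem D.1).** In a block game, AOES with Decoder Refinement finds an $\epsilon$-CCE in $\tilde O(mAH^6S^8\log|\Phi|/\epsilon^2)$ episodes. It finds an $\epsilon$-CE in $\tilde O(mAH^6S^8(A+\log|\Phi|)/\epsilon^2)$ episodes.

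In a block game, payoffs are linear in a one-hot feature of the observation, with coefficients that depend arbitrarily on the joint action. The next result shows that one-hot features cannot be replaced by general ones.

**Theorem 5.2 (Informal statement of Theorem E.1).** If payoffs are linear in a known $m$-dimensional feature of the observation, with coefficients that depend arbitrarily on the joint action, then finding a $1/(16m)$-CCE requires $2^{\Omega(m)}$ episodes. This holds even for $H=1$ and $A=2$.

## 6 Discussion

Learning a representation does not bring back the curse of multiagents in either low-rank or block games. Alternate optimism confines exploration to unilateral deviations, and the number of rounds depends on the rank of the observation distributions rather than on the joint action space.

Our guarantees are statistical. The algorithms search over function classes, and Algorithm 2 computes Nash equilibria, so we do not claim polynomial running time. Training is centralized, as in [NSZ+23]. We have not optimized the powers of $H$, $d$ and $S$. Sharp rates and decentralized algorithms remain open.

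## A Additional related works

In tabular games, V-learning [JLWY21, SMB22, MB23] avoids the curse and outputs non-Markov policies. Markov CCEs are obtained in [DGZ23, CZD23, WLBJ23], and with a generative model in [LCWC22]. In large state spaces, [CZD23, WLBJ23, DCD24] assume known features in which each player's marginal values are linear, and [GS26] treats robust games with linear function approximation. For general function classes, [WLBJ23] finds equilibria relative to a prescribed policy class. All of these results for large state spaces rest on a class that describes marginal values. Our assumptions concern the underlying game.

Choosing an exploiter after the candidate goes back to [WHL17], and was developed for general function classes in [HLWY21] and concurrently in [JLY22]. Those works treat two-player zero-sum games and also choose the candidate optimistically. We replace that choice by a stage solver and keep the optimistic exploiter.

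Several of our tools are borrowed.

- The average Bellman test, and its use with a rank argument, come from OLIVE [JKA+17].
- Backward training by rollouts is from [BKNS03]. Replaying earlier policies in games is used in [DGZ23, CZD23, WLBJ23].
- Algorithm 2 combines exponential weights [KW99] with unilateral exploration, in the manner of the estimation-to-decisions approach of [FFGR23].
- Testing on the common refinement of two partitions is from [XJ21].
- Lemma D.2 combines the fixed-point construction of [BM07, GGM08] with the update of [CMS07].

The new parts are the many-player reduction and the Decoder Refinement procedure with its analysis.

## B Proof of results for AOES

### B.1 Formal statement of Theorem 3.4

Set

$$K_0=2Hd\ln\Big(1+\frac{1024\,dH^2}{\epsilon^2}\Big),\qquad K=\lfloor4K_0+8\ln(2/\delta)\rfloor+1,$$

$$\eta_1=\frac{\epsilon}{64HK},\qquad\eta_2=\frac{\epsilon}{96H\sqrt K},\qquad L_0=\ln\frac{8mHK^2N_{\rm ex}(\eta_2)^2}{\delta},\qquad n=\Big\lceil\frac{32AL_0}{\eta_2^2}\Big\rceil .$$

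**Theorem B.1.** Under Assumption 3.1, with probability at least $1-\delta$, Algorithm 1 outputs a policy with $\mathrm{Gap}\le\epsilon$. The number of episodes is at most

$$KH\,N_{\rm st}(\eta_1)+O\big(mAH^3K^3L_0/\epsilon^2\big).$$

### B.2 Proof of Theorem B.1

The proof has five steps. We first show that the estimates concentrate and that any output is correct. We then decompose the gain predicted by an exploiter, use the decomposition to bound the number of rounds, and combine the pieces.

**Step 1: Concentration.** The variable averaged in Line 2 has mean $\mathbb E_{\rho^j}b^f_h(x_h)$. Its absolute value is at most $2A$ and its second moment is at most $4A$. It depends on $f$ only through steps $h$ and $h+1$. The variable in Line 4 is bounded by $1$.

All this data is drawn after $\pi^k$ is fixed, and there are at most $2mHK^2N_{\rm ex}^2$ distinct estimates in the whole run. By Lemma G.1 and a union bound, with probability at least $1-\delta/2$ every estimate is within $\eta_2$ of its mean. Call this event $E$.

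**Step 2: A best response stays in the confidence set.** On $E$, the exploiter $f^\star$ of Definition 3.3 has $|\hat{\mathcal E}^j_h(f^\star)|\le2\eta_2$, so it belongs to $\mathcal V^k_i$. If the algorithm outputs $\pi^k$, then for every $i$,

$$\mathbb E\big[V^{\pi^k,\dagger}_{i,1}(x_1)-V^{\pi^k}_{i,1}(x_1)\big]\le\hat U_i(f^\star)+2\eta_2\le\epsilon .$$

Also, every $f\in\mathcal V^k_i$ satisfies

$$|\mathbb E_{\rho^j}b^f_h(x_h)|\le3\eta_2\qquad\text{for all }h\text{ and }j<k.\tag{2}$$

**Step 3: Decomposition of the predicted gain.** Suppose $E$ holds and round $k$ produces no output. Write $\pi=\pi^k$, $i=i_k$ and $f=f^k$. Telescoping along trajectories of $\rho^k=f\diamond\pi$ gives the two identities

$$\mathbb E\,v_1(x_1)-\mathbb E_{\rho^k}\sum_hr_{i,h}=\sum_h\mathbb E_{\rho^k}b^f_h(x_h),$$

$$\mathbb E_{\rho^k}\sum_hr_{i,h}-\mathbb E\,V^\pi_{i,1}(x_1)=\sum_h\mathbb E_{\rho^k}\big[Q^\pi_{i,h}(x_h,\rho^k_h(x_h))-V^\pi_{i,h}(x_h)\big].$$

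The last bracket is at most $\mathrm{gap}^\pi_{i,h}(x_h)$. Put $e_h=b^f_h+\mathrm{gap}^\pi_{i,h}$, so that $\|e_h\|_\infty\le2$. Adding the identities and using $\hat U_i(f)>\epsilon/2$, we get

$$\sum_h\mathbb E_{\rho^k}e_h(x_h)\ge\epsilon/2-\eta_2\ge\epsilon/4.\tag{3}$$

**Step 4: Bounding the number of rounds.** Call round $k$ *good* if

$$\sum_h\max_{i}\ \mathbb E_{x\sim\mathcal D^k_h}\mathrm{gap}^{\pi^k}_{i,h}(x)\le2H\eta_1 .$$

Consider a good round with no output, on the event $E$. Let $\lambda_h=\big(\sum_{j<k}(\mathbb E_{\rho^j}e_h(x_h))^2\big)^{1/2}$. The one-step gap is nonnegative, so (2) and the triangle inequality give

$$\lambda_h\le3\eta_2\sqrt K+\sum_{j<k}\mathbb E_{\rho^j}\mathrm{gap}^\pi_{i,h}(x_h)=3\eta_2\sqrt K+k\,\mathbb E_{x\sim\mathcal D^k_h}\mathrm{gap}^\pi_{i,h}(x).$$

Hence $\sum_h\lambda_h\le3H\eta_2\sqrt K+2HK\eta_1=\epsilon/16$.

Let $\lambda=\epsilon/(16H)$. Then $\sum_h2(\lambda+\lambda_h)\le\epsilon/4$. By (3), some step $h$ satisfies

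$$\mathbb E_{\rho^k}e_h(x_h)\ge2(\lambda+\lambda_h).$$

By Assumption 3.1, this is the condition of Lemma G.2 with $z_j=z_h(\rho^j)$, $w=w_h(e_h)$ and $R=2\sqrt d$. For a fixed $h$ it holds in at most $2d\ln(1+4d/\lambda^2)$ rounds. So on $E$ there are at most $K_0$ good rounds with no output.

**Step 5: Putting everything together.** By Definition 3.2 and Markov's inequality, each round is good with conditional probability at least $1/2$. Count rounds that are never executed as good. By the Azuma–Hoeffding inequality, at least $K/4>K_0$ rounds are good with probability at least $1-e^{-K/8}\ge1-\delta/2$.

On this event and $E$, Step 4 forces an output, and Step 2 shows that it is correct. Each round uses at most $HN_{\rm st}(\eta_1)+(mHK+1)n$ episodes, which gives the stated total. ∎

## C Proof of results in the low-rank setting

### C.1 Formal statement of Theorem 4.2

**Theorem C.1.** Suppose Assumptions 3.1 and 4.1 hold, and let $\alpha=\eta_1/(4m\sqrt A)$. Run Algorithm 1 with Algorithm 2 and the exploiter class constructed below. With probability at least $1-\delta$ it outputs an $\epsilon$-NE, using

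$$O\Big(\frac{m^2AH^3K^3}{\epsilon^2}\,\ln\frac{mHK|\mathcal F_\alpha|}{\delta}\Big)$$

episodes.

### C.2 Proof of Theorem C.1

**Step 1: The predictions are accurate on the sampled actions.** Fix $h$ and write $Q_i=Q^\pi_{i,h}$. This function depends only on $\pi_{h+1:H}$, which is a product policy, so $Q_i\in\mathcal F$.

For $y\in[0,1]$, the function $u\mapsto\exp(-\frac12(u-y)^2)$ is concave on $[0,1]$. By Jensen's inequality, round $t$ multiplies the total weight of player $i$'s predictor by at most $\exp(-\frac12(\hat Q^t_i(x^t,\tilde{\mathbf a}^t)-y^t_i)^2)$. The total weight starts at $|\mathcal F_\alpha|$ and is always at least the weight of any one $g\in\mathcal F_\alpha$. Therefore

$$\sum_t\big(\hat Q_i^t(x^t,\tilde{\mathbf a}^t)-y^t_i\big)^2\le\sum_t\big(g(x^t,\tilde{\mathbf a}^t)-y^t_i\big)^2+2\ln|\mathcal F_\alpha|.$$

Choose $g$ within $\alpha$ of $Q_i$ and take expectations. The conditional mean of $y^t_i$ is $Q_i(x^t,\tilde{\mathbf a}^t)$, so the noise terms cancel and

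$$\frac1T\sum_t\mathbb E\big(\hat Q^t_i-Q_i\big)^2(x^t,\tilde{\mathbf a}^t)\le\frac{2\ln|\mathcal F_\alpha|}{T}+\alpha^2\le\frac{\eta^2}{8m^2A}.\tag{4}$$

**Step 2: Algorithm 2 is a stage solver.** Let $\nu^t(x)$ be the law of $\tilde{\mathbf a}^t$ given $x^t=x$. Since $p^t(x)$ is a product distribution, $\sigma\diamond p^t(x)\le mA\,\nu^t(x)$ pointwise for every $\sigma\in\Sigma_i$, including the identity.

No deviation from $p^t(x)$ gains anything in the predicted game. So if $\pi_h=p^t$, then

$$\mathrm{gap}^\pi_{i,h}(x)\le2\max_{\sigma\in\Sigma_i}\big|(\hat Q^t_i-Q_i)(x,\sigma\diamond p^t(x))\big|\le2\sqrt{mA\,\mathbb E_{\mathbf a\sim\nu^t(x)}(\hat Q_i^t-Q_i)^2(x,\mathbf a)} .$$

Bound the maximum over $i$ by the Euclidean norm, and apply Jensen's inequality and (4). This gives

$$\mathbb E\Big[\max_i\mathbb E_{x\sim\mathcal D}\mathrm{gap}^\pi_{i,h}(x)\Big]\le2\sqrt{mA\cdot m\cdot\frac{\eta^2}{8m^2A}}\le\eta .$$

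Thus $N_{\rm st}(\eta)=T$.

**Step 3: The exploiter class.** For any $g_1,\dots,g_H\in\mathcal F_\alpha$, let $v_h(x)$ and $\sigma_h(x)$ be the maximum and a maximizer of $\sigma\mapsto g_h(x,\sigma\diamond\pi_h(x))$. Let $\mathcal G_i(\pi)$ be the set of these exploiters.

Take each $g_h$ within $\alpha$ of $Q^{\pi,\dagger}_{i,h}$. Then $\|v_h-V^{\pi,\dagger}_{i,h}\|_\infty\le\alpha$. Both terms in $b^f_h(x)$ are within $\alpha$ of $Q^{\pi,\dagger}_{i,h}(x,\sigma_h(x)\diamond\pi_h(x))$, so $\|b^f_h\|_\infty\le2\alpha\le\eta_2$. Definition 3.3 therefore holds with $N_{\rm ex}=|\mathcal F_\alpha|$.

**Step 4: Putting everything together.** Every candidate is a product policy, so the output of Theorem B.1 is an $\epsilon$-NE. Substituting $N_{\rm st}$ and $N_{\rm ex}$ gives the bound. Appendix F verifies the assumptions for low-rank games. ∎

## D Proof of results in the block setting

### D.1 Formal statement of Theorem 5.1

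**Theorem D.1.** In a block game, run Algorithm 1 with $d=S$, Algorithm 3, and the exploiter class constructed below. With probability at least $1-\delta$ it outputs a policy with $\mathrm{Gap}\le\epsilon$, using

$$\tilde O\big(mAH^6S^8\log(|\Phi||\Sigma|)/\epsilon^2\big)$$

episodes. Here $|\Sigma|\le A+1$ for CCE and $|\Sigma|\le A^A$ for CE.

### D.2 Proof of Theorem D.1

Steps 1–4 show that Algorithm 3 is a stage solver. Throughout them, $x\sim\mathcal D$ and $s=\phi^\star(x)$. Step 5 constructs the exploiter class, and Step 6 counts episodes.

**Step 1: Solving the averaged games.**

**Lemma D.2.** Given $\phi\in\Phi$ and $\gamma,\delta'\in(0,1)$, there is a procedure that uses $O\big(mA(S\ln|\Sigma|+\ln(2m/\delta'))/\gamma^2\big)$ episodes and returns $p_1,\dots,p_S$ such that, with probability at least $1-\delta'$, every player $i$ has

$$\sum_c\max_{\sigma\in\Sigma_i}\mathbb E\big[\mathbf 1\{\phi(x)=c\}\,G_{(p_c,i,\sigma)}(s)\big]\le\gamma.\tag{5}$$

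*Proof.* Let $\Theta_i$ be the set of maps $\vartheta:[S]\to\Sigma_i$. Set
$$\beta=\frac{\gamma}{8A},\qquad B=\frac{2m|\Sigma|^S}{\delta'},\qquad T=\Big\lceil\frac{32A\ln B}{\gamma^2}\Big\rceil .$$
Player $i$ keeps weights $W^t_i(\vartheta)$, starting from $W^1_i\equiv1$.

In round $t$, consider for each cell $c$ the Markov chain on $\mathcal A_i$ that draws $\vartheta$ proportionally to $W^t_i$ and applies $\vartheta(c)$. Let $p^t_{i,c}$ be a stationary distribution of this chain, and put $p^t_c=\prod_ip^t_{i,c}$.

For each $i$, draw a fresh $x$ and make an experiment for player $i$ with $p^t_{\phi(x)}$. Let $Z^t_i(\vartheta)$ be the estimate for the probe $(p^t_{\phi(x)},i,\vartheta(\phi(x)))$. Update
$$W^{t+1}_i(\vartheta)=W^t_i(\vartheta)\,\big(1+\beta Z^t_i(\vartheta)\big).$$
The weights stay positive because $|\beta Z^t_i|\le1/8$. The output is $p_c=\frac1T\sum_tp^t_c$.

Let $M^t_i(\vartheta)$ be the mean of $Z^t_i(\vartheta)$ given the earlier rounds. By stationarity, the $W^t_i$-weighted average of $\vartheta(c)\diamond p^t_c$ equals $p^t_c$. Hence $\sum_\vartheta W^t_i(\vartheta)M^t_i(\vartheta)=0$, and $\sum_\vartheta W^t_i(\vartheta)$ is a nonnegative martingale with mean $|\Theta_i|$.

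Next, $1/(1+u)\le1-u+2u^2$ for $|u|\le1/2$. By (1), the conditional mean of $1/(1+\beta Z^t_i(\vartheta))$ is at most $\exp(-\beta M^t_i(\vartheta)+4\beta^2A)$. So the variable
$$\exp\Big(\beta\sum_tM^t_i(\vartheta)-4\beta^2AT\Big)\Big/W^{T+1}_i(\vartheta)$$
has mean at most $1$.

By Markov's inequality and a union bound, with probability at least $1-\delta'$ both this variable and $W^{T+1}_i(\vartheta)$ are at most $B$, for all $i$ and $\vartheta$. Multiplying the two bounds and taking logarithms gives

$$\frac1T\sum_tM^t_i(\vartheta)\le4\beta A+\frac{2\ln B}{\beta T}\le\gamma .$$

Gains are linear in $p$, so the left side equals $\sum_c\mathbb E[\mathbf 1\{\phi(x)=c\}G_{(p_c,i,\vartheta(c))}(s)]$. Maximizing over $\vartheta$ proves (5). ∎

**Step 2: Concentration on pairs of decoders.** Each probe is fixed before its $n'$ experiments are made, and there are at most $JSm|\Sigma|$ probes. Apply Lemma G.1 and (1) to the variables $\mathbf 1\{x\in C\}Z_q$ and $\mathbf 1\{x\in C\}$, for every probe $q$ and every set $C=C^{\phi,\psi}_{c,c'}$. With probability at least $1-\gamma/2$, for all such $q$ and $C$ and all $g\in[-1,1]$,

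$$\Big|(\hat{\mathbb E}_q-\mathbb E)\big[\mathbf 1\{x\in C\}(Z_q-g)\big]\Big|\le\kappa(C):=4\sqrt{\frac{A\,\mathcal D(C)L}{n'}}+\frac{2AL}{n'}.$$

For each pair $(\phi,\psi)$, the Cauchy–Schwarz inequality gives

$$\sum_{c,c'}\kappa\big(C^{\phi,\psi}_{c,c'}\big)\le4S\sqrt{\frac{AL}{n'}}+\frac{2S^2AL}{n'}\le\gamma.\tag{6}$$

Let $E'$ be the event that these bounds hold and that (5) holds in every iteration. It has probability at least $1-\gamma$. Steps 3 and 4 work on $E'$.

**Step 3: What the fit and the test guarantee.** Let $\mathcal Q_\ell$ be the set of probes at the start of iteration $\ell$, and let $\mathcal Q_{\ell+1}$ be the set after its Line 3. Write $c=\hat\phi(x)$.

For the choice $(\phi^\star,(G_q)_q)$, every term in the objective of Line 1 has mean zero. By (6), the minimum of the objective is therefore at most $\gamma$. Now evaluate the minimizer at $\psi=\phi^\star$ and apply (6) again. This gives

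$$\mathbb E\max_{q\in\mathcal Q_\ell}\big|G_q(s)-\hat g_q(c)\big|\le2\gamma.\tag{7}$$

The candidate $\pi_h(x)=p_{\hat\phi(x)}$ has $\mathrm{gap}^\pi_{i,h}(x)=\max_{\sigma}G_{(p_c,i,\sigma)}(s)$. Let $\Gamma=\max_i\mathbb E\,\mathrm{gap}^\pi_{i,h}(x)$. For any $\psi$, the population version of the sum in Line 4 is at most $\mathbb E\,\mathrm{gap}^\pi_{i,h}(x)$, with equality at $\psi=\phi^\star$. So (6) gives

$$|\hat\Gamma-\Gamma|\le\gamma.\tag{8}$$

**Step 4: Stop, or double a separation.** Define the separation of two latent states by

$$\Delta_\ell(s_1,s_2)=\max_{q\in\mathcal Q_\ell}|G_q(s_1)-G_q(s_2)|\in[0,2].$$

It is nondecreasing in $\ell$. Let $s'$ be a conditionally independent copy of $s$ given $c$. By (7) and the triangle inequality, $\mathbb E\,\Delta_\ell(s,s')\le4\gamma$.

The probes $(p_c,i,\sigma)$ belong to $\mathcal Q_{\ell+1}$. Hence

$$\max_\sigma G_{(p_c,i,\sigma)}(s)\le\max_\sigma\mathbb E\big[G_{(p_c,i,\sigma)}(s')\mid c\big]+\mathbb E\big[\Delta_{\ell+1}(s,s')\mid c,s\big].$$

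Taking expectations and applying (5) to the first term, we obtain

$$\Gamma\le\gamma+\mathbb E\,\Delta_{\ell+1}(s,s').$$

Suppose that $\Delta_{\ell+1}\le2\Delta_\ell+\gamma$ for every pair of latent states. Then $\Gamma\le\gamma+8\gamma+\gamma=10\gamma$, and by (8) the algorithm stops.

So in every iteration that does not stop, $\Delta+\gamma$ more than doubles for some pair. This quantity stays in $[\gamma,3]$, so there are at most $S^2\log_2(3/\gamma)<J$ such iterations. The algorithm therefore stops, and (8) gives $\Gamma\le12\gamma$ at that time.

Outside $E'$ we still have $\Gamma\le1$. Hence $\mathbb E\,\Gamma\le13\gamma=\eta$, and Algorithm 3 is a stage solver. Counting the episodes in Lines 2 and 3,

$$N_{\rm st}(\eta)=\tilde O\big(mAS^5\log(|\Phi||\Sigma|)/\eta^2\big).$$

**Step 5: The exploiter class.** Each $\pi_h$ is a function of a learned decoder $\hat\phi_h$. The function $Q^{\pi,\dagger}_{i,h}(x,\mathbf a)$ depends on $x$ only through $\phi^\star_h(x)$. So $V^{\pi,\dagger}_{i,h}(x)$ and a maximizing deviation are functions of the pair $(\hat\phi_h(x),\phi^\star_h(x))$.

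Let $\mathcal G_i(\pi)$ contain all exploiters for which $(v_h,\sigma_h)$ is a function of $(\hat\phi_h(x),\psi_h(x))$ for some $\psi_h\in\Phi$, with $v_h$ a multiple of $\eta_2$. Then

$$\ln N_{\rm ex}\le\ln|\Phi|+S^2\ln\big(|\Sigma|(1+1/\eta_2)\big).$$

Obtain $f^\star$ by taking the maximizing deviations and rounding $V^{\pi,\dagger}_{i,h}$ down. Every rounding error lies in $[0,\eta_2]$, so $\|b_h^{f^\star}\|_\infty\le\eta_2$. Definition 3.3 holds.

**Step 6: Putting everything together.** Assumption 3.1 holds with $d=S$ by Appendix F, so $K=\tilde O(HS)$. The two terms of Theorem B.1 are

$$\tilde O\Big(\frac{mAH^6S^8\log(|\Phi||\Sigma|)}{\epsilon^2}\Big)\quad\text{and}\quad\tilde O\Big(\frac{mAH^6S^3(\log|\Phi|+S^2\log|\Sigma|)}{\epsilon^2}\Big).$$

The first dominates. ∎

## E Proof of the lower bound

### E.1 Formal statement of Theorem 5.2

**Theorem E.1.** Let $m\ge2$, $H=1$ and $\mathcal A_i=\{-1,1\}$. Let $x$ be uniform on $\{-1,1\}^{m-1}$. Consider the games in which each reward equals $\langle(1,x),w_i(\mathbf a)\rangle$ for unknown functions $w_i:\mathcal A\to\mathbb R^m$. Any algorithm that uses at most $2^{m-4}$ episodes fails, on some such game, to output a $1/(16m)$-CCE with probability greater than $1/4$.

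### E.2 Proof of Theorem E.1

Let $\chi:\{-1,1\}^{m-1}\to\{-1,1\}$ be a uniformly random function, and set

$$r_j=\frac{1+a_jx_j}{2}\quad(j<m),\qquad r_m=\frac{1+a_m\,\chi(a_1,\dots,a_{m-1})}{2}.$$

These rewards have the required form. Let $\pi$ be the output and $\epsilon=1/(16m)$. For $x$ uniform and $\mathbf a\sim\pi(x)$, define

$$\zeta=\Pr[(a_1,\dots,a_{m-1})\ne x],\qquad\omega=\Pr[a_m=\chi(x)].$$

Suppose $\pi$ is an $\epsilon$-CCE. Player $j<m$ gains $\Pr[a_j\ne x_j]$ by playing $x_j$, so $\zeta\le(m-1)\epsilon\le1/16$. Player $m$ earns at most $\omega+\zeta$ under $\pi$, and at least $1-\zeta$ by playing $\chi(x)$. Hence $\omega\ge1-2\zeta-\epsilon\ge13/16$.

On the other hand, each episode reveals at most one value of $\chi$. So at most one eighth of its values are revealed. Given the transcript, the others are uniform and independent of $\pi$. Thus $\mathbb E\,\omega\le\frac12+\frac1{16}=\frac9{16}$.

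By Markov's inequality, $\omega\ge13/16$ has probability at most $9/13<3/4$. The success probability is therefore below $3/4$ for some fixed $\chi$. ∎

## F Examples

**Low-rank games.** At $h=1$ all policies give the same distribution, so Assumption 3.1 holds with $z_1$ a fixed unit vector. For $h\ge2$, take

$$z_h(\rho)=\mathbb E_\rho\,\phi^\star_{h-1}(x_{h-1},\mathbf a_{h-1}),\qquad w_h(g)=\sum_{x}g(x)\mu_{h-1}(x).$$

For any $V:\mathcal X\to[0,1]$, the backup $\mathbb E[r_{i,h}+V(x_{h+1})\mid x,\mathbf a]$ equals $r^0_{i,h}+\langle\phi^\star_h,w\rangle$ for some $w$ with $\|w\|_2\le2\sqrt d$. Let $\mathcal F$ consist of all functions $r^0_{i,h}+\langle\phi,w\rangle$ clipped to $[0,1]$, over $i$, $h$, $\phi\in\Phi$ and $\|w\|_2\le2\sqrt d$. Then Assumption 4.1 holds, and covering the ball gives

$$\ln|\mathcal F_\alpha|\le\ln(mH|\Phi|)+d\ln(1+4\sqrt d/\alpha).$$

This proves the second claim of Theorem 4.2.

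**Block games.** For $h\ge2$, let $z_h(\rho)\in\mathbb R^S$ be the law of $\phi^\star_h(x_h)$ under $\rho$. Let $w_h(g)$ have entries $\sum_xg(x)\,o_h(x\mid s)$ for $s\in[S]$. Step $h=1$ is handled as above. So Assumption 3.1 holds with $d=S$.

**Two-player zero-sum block games.** Suppose $m=2$ and $r_{1,h}+r_{2,h}=1/H$. Let $\pi$ be an $\epsilon$-CCE, and let $\pi^{(1)},\pi^{(2)}$ be its marginals at each observation. A player who ignores the recommendations faces the other player's marginal. So $(\pi^{(1)},\pi^{(2)})$ has duality gap at most $2\epsilon$. Theorem D.1 therefore learns a Nash equilibrium with sample complexity linear, up to logarithms, in $|\mathcal A_1|+|\mathcal A_2|$.

## G Technical claims

**Lemma G.1 (Bernstein's inequality; see [BLM13]).** Let $Y_1,\dots,Y_n$ be i.i.d., with variance at most $v$ and $|Y_1-\mathbb EY_1|\le M$. For any $L>0$, with probability at least $1-2e^{-L}$,

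$$\Big|\frac1n\sum_tY_t-\mathbb EY_1\Big|\le\sqrt{\frac{2vL}{n}}+\frac{2ML}{3n}.$$

**Lemma G.2 (Elliptical potential).** Let $z_0,z_1,\dots$ lie in the unit ball of $\mathbb R^d$, and let $R,\lambda>0$. At most $2d\ln(1+R^2/\lambda^2)$ indices $k$ admit a vector $w$ with $\|w\|_2\le R$ and

$$\langle z_k,w\rangle\ge2\lambda+2\Big(\sum_{j<k}\langle z_j,w\rangle^2\Big)^{1/2}.$$

*Proof.* Discard all other indices, which only decreases the sums. Put $\Lambda_k=(\lambda/R)^2I+\sum_{j<k}z_jz_j^\top$. Then $\|w\|_{\Lambda_k}\le\lambda+(\sum_{j<k}\langle z_j,w\rangle^2)^{1/2}$, so the Cauchy–Schwarz inequality gives $\|z_k\|_{\Lambda_k^{-1}}\ge2$.

Each remaining index thus multiplies the determinant by at least $5$. After $t$ of them, bounding the determinant by the trace gives

$$5^t\le\Big(1+\frac{tR^2}{d\lambda^2}\Big)^d\le\Big(1+\frac td\Big)^d\Big(1+\frac{R^2}{\lambda^2}\Big)^d\le e^t\Big(1+\frac{R^2}{\lambda^2}\Big)^d .$$

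The claim follows because $\ln(5/e)>1/2$. ∎
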